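\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Trace-saturated set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kiselev, Kupavskii and Patk\'os proved that a maximal family of VC-dimension $d\ge2$ can have size independent of the ground set. We determine the asymptotics of the saturation number for every sufficiently large forbidden trace: almost all members of a smallest saturated family are sets that are too small or too large to take part in a forbidden copy, unless the saturation number is bounded. In particular, for an absolute constant $C$, a pattern with at least $k^C$ sets on $k$ points has bounded saturation number if and only if it has a set of size at most $1$ and a set of size at least $k-1$. This answers a question of Dudek, Pikhurko and Thomason for all patterns except those of polynomial size.
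\end{abstract}

\section{Introduction}

This paper is about set families that are maximal subject to avoiding a given trace. The best-known examples are the maximal families of a given Vapnik--Chervonenkis dimension.

The \emph{trace} of $\ff\subseteq 2^{[n]}$ on a set $Y$ is $\ff|_Y=\{F\cap Y:F\in\ff\}$. Given a \emph{pattern} $\hh\subseteq2^{[k]}$, a \emph{copy} of $\hh$ in $\ff$ is an injection $\phi:[k]\to[n]$ such that every $H\in\hh$ equals $\phi^{-1}(F)$ for some $F\in\ff$. If there is no copy, then $\ff$ is \emph{$\hh$-free}. For $\hh=2^{[k]}$ this says that $\ff$ has VC-dimension less than $k$. The basic result of the area is the following.

\begin{thm}[Sauer \cite{Sau}, Shelah \cite{She}, Vapnik, Chervonenkis \cite{VC}]\label{sauer}
A $2^{[k]}$-free family $\ff\subseteq2^{[n]}$ has at most $\sum_{i<k}\binom ni$ members.
\end{thm}

One may also give each $H\in\hh$ a multiplicity $a(H)\ge1$ and require $a(H)$ different sets $F$ with $\phi^{-1}(F)=H$. This is the problem of forbidden configurations in $0$--$1$ matrices, surveyed in \cite{AS}. F\"uredi proved that $\hh$-free families then have size $O(n^k)$; see \cite{AGS}. The order of magnitude of their largest size is not known in general, and the formula conjectured by Anstee and Sali has recently turned out to be false; see \cite{ASW}.

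\smallskip

Our subject is the opposite extreme. A family $\ff\subseteq2^{[n]}$ is \emph{$\hh$-saturated} if it is $\hh$-free and maximal with this property. Let $sat(n,\hh)$ be the smallest size of such a family. This function was introduced by Dudek, Pikhurko and Thomason \cite{DPT}. They proved that $sat(n,\hh)=O(n^{k-1})$, evaluated it for several patterns on at most three points, and showed that $sat(n,2^{[3]})=10$ for $n\ge4$. They asked for which $k$ the function $sat(n,2^{[k]})$ is bounded. More generally, they asked for a criterion for the boundedness of $sat(n,\hh)$. Frankl, Kiselev, Kupavskii and Patk\'os \cite{FKKP} settled the first question by proving that $sat(n,2^{[k]})\le4^k$ for $k\ge3$ and $n\ge2k$. We address the general one. Put
\[
w_0=\min_{H\in\hh}|H|,\qquad w_1=\min_{H\in\hh}(k-|H|),\qquad w=\max\{w_0,w_1,1\}.
\]
A set with fewer than $w_0$ elements, or missing fewer than $w_1$ elements, is useless for a copy of $\hh$. Such sets belong to every saturated family. Our main result says that for large patterns very little else is needed. Implied constants may depend on the pattern, and $\binom n{-1}=0$.

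\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for every $k\ge2$ and every $\hh\subseteq2^{[k]}$ with $|\hh|\ge k^{Cw}$. If $w=1$, then $sat(n,\hh)=O(1)$. If $w\ge2$, then
\[
sat(n,\hh)=\binom n{w_0-1}+\binom n{w_1-1}+O(n^{w-3/2}).
\]
The same is true when the members of $\hh$ are given arbitrary multiplicities.
\end{thm}

If $w\ge2$, then the useless sets alone make $sat(n,\hh)$ unbounded, whatever the size of $\hh$. Hence we obtain the following criterion.

\begin{cor}\label{crit}
Let $k\ge2$ and let $\hh\subseteq2^{[k]}$ have at least $k^C$ different members, with arbitrary multiplicities. Then $sat(n,\hh)$ is bounded if and only if $\hh$ has a member of size at most $1$ and a member of size at least $k-1$.
\end{cor}

The corollary applies to all but at most $2^{k^{C+1}}$ of the $2^{2^k}$ families on $k$ points, including every family of VC-dimension at least $C\log_2k$. We have not tried to optimize constants. For $\hh=2^{[k]}$ our proof needs $k$ to be large and gives a weaker bound than \cite{FKKP}.

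Some assumption on $\hh$ is necessary, since $2^{[2]}$ has $w=1$ while $sat(n,2^{[2]})=n+1$ by a theorem of Dudley \cite{Dud}. We do not know what happens for small patterns on many points.

\begin{prob}
Does the criterion of Corollary \ref{crit} hold for every $\hh\subseteq2^{[k]}$ once $k$ is sufficiently large?
\end{prob}

\section{Preparing for the construction}\label{prep}

Until Subsection \ref{mult} all multiplicities are $1$. We take $C=13000$ and write $\ell=|\hh|$. Since $k^{Cw}\le\ell\le2^k$, we have $k\ge Cw$. We assume that $n$ is large. The lower bound in Theorem \ref{main} is given by the useless sets. Every $\hh$-free family extends to a saturated one, so the upper bound follows from the next statement.

\begin{prop}\label{witness}
There is an $\hh$-free family $\ff_0\subseteq2^{[n]}$ such that every $\hh$-free family containing $\ff_0$ has size $O(1)$ if $w=1$, and size at most $\binom n{w_0-1}+\binom n{w_1-1}+O(n^{w-3/2})$ if $w\ge2$.
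\end{prop}

In \cite{DPT,FKKP}, bounded saturated families are obtained by duplicating an element whose membership is forced by the other elements. We use the same principle. The ground set will consist of a small part $V$ and a large part $X$. We plant many copies of $\hh$ with one member left out. Together they force a set either to be nearly empty or nearly full on $X$, or to be determined by its trace on $V$. This is done in Section \ref{constr}.

The main difficulty is to keep $\ff_0$ free of $\hh$ while knowing almost nothing about $\hh$. The sets of a planted copy will take random values outside of that copy. In Section \ref{free} we show that this confines any copy of $\hh$ to a single planted copy, where a counting argument rules it out.

For that last step, we have to group the points that $\hh$ barely distinguishes. Put $\beta=k^{14w}$. For $i,j\in[k]$, let $d(i,j)$ be the number of members of $\hh$ that separate $i$ from $j$. By the pigeonhole principle, there is $\Delta\in\{0,\beta,2\beta,\dots,\binom k2\beta\}$ such that
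\begin{equation}\label{gap}
d(i,j)\notin(\Delta,\Delta+\beta]\qquad\text{for all }i,j\in[k].
\end{equation}
Call $i$ and $j$ \emph{close} if $d(i,j)\le\Delta$, and \emph{equivalent} if they are close to exactly the same points. Every point is close to itself, so equivalent points are close. We refer to the equivalence classes simply as \emph{classes}, and denote their number by $\kappa$.

\begin{cla}\label{middle}
We have $\kappa\ge Cw-1$. Moreover, some $M^*\in\hh$ is a union of $s$ classes, where $11\le s\le\kappa-11$.
\end{cla}

\begin{proof}
A member that splits a class separates some point from the first point of its class. There are at most $k\Delta\le k^3\beta\le\ell/2$ such members. Thus at least $\ell/2$ members are unions of classes, and $2^\kappa\ge\ell/2$. At most $2(k+1)^{10}<\ell/2$ of these unions include at most $10$ classes or omit at most $10$ classes.
\end{proof}

We fix $M^*$ and $s$. We also fix $M_0,M_1\in\hh$ with $|M_0|=w_0$ and $|M_1|=k-w_1$.

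\section{Random construction}\label{constr}

We identify a set $A$ with its indicator function, and write $A(v)\in\F_2$ for its value at $v$.

\subsection{The ground set and the base sets}

If $w\ge2$, let $p$ be a prime with $n^{1/(5k^2)}\le p\le2n^{1/(5k^2)}$. If $w=1$, let $p$ be a sufficiently large constant depending on the pattern. Put $N=p^{4w}$ and $m=25k^4$. Split $[n]$ into sets $V$ and $X$ with $|V|=(m+1+2mp)N$. Then $|V|^k=O(p^{5wk})$, so
\begin{equation}\label{smallV}
|V|^k=O(1)\ \text{ if }w=1,\qquad |V|^k=O(\sqrt n)\ \text{ if }w\ge2.
\end{equation}

Choose $5k^4$ partitions of $X$, each into $p$ labelled and possibly empty parts, such that any $w$ elements of $X$ lie in different parts of at least one partition. For $w=1$ any partitions will do. For $w\ge2$ we use the standard Reed--Solomon construction. Identify the elements of $X$ with different polynomials of degree less than $5k^2$ over $\F_p$, and partition them by their value at each of $5k^4$ fixed points. For any $w$ polynomials, fewer than $5k^2\binom w2<5k^4$ points give a coincidence.

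List the partitions as $\pp_1,\dots,\pp_m$, writing each one five times. The indices $\mu\in[m]$ are called \emph{modes}. Split $V$ into \emph{bundles} of size $N$, denoted by
\[
B_0,B_1,\dots,B_m\qquad\text{and}\qquad B^1_{\mu,P},\ B^2_{\mu,P}\quad(\mu\in[m],\ P\in\pp_\mu).
\]
The \emph{region} of a mode $\mu$ is the union of $B_{\mu-1}$, $B_\mu$ and all the bundles $B^1_{\mu,P},B^2_{\mu,P}$. Each bundle lies in at most two regions, and each of $B_0,B_m$ lies in only one.

A \emph{base set of mode $\mu$} is specified by a triple $(b,c,y_0)\in\F_2^3$ and a function $y:\pp_\mu\to\F_2$ that differs from $y_0$ on at most $w$ parts. It takes the value
\begin{itemize}
\item $y(P)$ on each part $P\in\pp_\mu$;
\item $b$ on $B_0,\dots,B_{\mu-1}$, and $b+1$ on $B_\mu,\dots,B_m$;
\item $y(P)+c+(\kappa-3)b$ on $B^2_{\mu,P}$, for each $P\in\pp_\mu$;
\item $c$ on all other bundles.
\end{itemize}
In particular, its values on $P$, $B^1_{\mu,P}$ and $B^2_{\mu,P}$ add up to $(\kappa-3)b$.

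\begin{cla}\label{few}
Let $Y\subseteq[n]$ and $|Y|\le k$. At most $\beta$ subsets of $Y$ are within Hamming distance $8$ of the trace of a base set on $Y$.
\end{cla}

\begin{proof}
Fix $\mu,b,c,y_0$. The trace depends on the values of $y$ on at most $k$ parts, and at most $w$ of these values differ from $y_0$. So the number in question is at most $8m(k+1)^w(k+1)^8\le k^{w+13}\le\beta$.
\end{proof}

\subsection{Gadgets}

Let $\alpha:\hh\to\F_2^3$ be a map, to be chosen in Subsection \ref{confine}. A \emph{gadget} consists of
\begin{itemize}
\item a mode $\mu$ and a \emph{missing member} $M\in\hh$;
\item a set $G\subseteq[k]$ of at most $w$ \emph{generic} points, and different parts $P_i\in\pp_\mu$ for $i\in G$;
\item an injection $\psi:[k]\setminus G\to V$ whose image $S$, the \emph{support}, is disjoint from the region of $\mu$.
\end{itemize}
For $H\in\hh$, take the base set of mode $\mu$ with $(b,c,y_0)=\alpha(H)$, with $y(P_i)=H(i)$ for $i\in G$, and with $y=y_0$ on the other parts. Change it on $S$ so that its value at $\psi(i)$ is $H(i)$, and call the result $F_H$. The \emph{sets of the gadget} are the sets $F_H$ with $H\ne M$. One gadget uses at most $q:=2^{w+3}$ base sets.

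A gadget \emph{blocks} a set $U\subseteq[n]$ if $U(\psi(i))=M(i)$ for all $i\notin G$, and for every $i\in G$ there is $x_i\in P_i$ with $U(x_i)=M(i)$. In this case $U$ and the sets of the gadget form a copy of $\hh$ on $S\cup\{x_i:i\in G\}$.

We use the following \emph{types} of gadgets. A type fixes everything except $\psi$, and it tells for each $i\notin G$ the bundle, or the exact element, to which $i$ is sent.

\smallskip
\textbf{Parity types.} There is one for each mode $\nu$, each $P\in\pp_\nu$, and each $b,\xi_0,\xi_1,\xi_2\in\F_2$ with
\begin{equation}\label{wrong}
\xi_0+\xi_1+\xi_2\ne(\kappa-3)b.
\end{equation}
The missing member is $M^*$, and the partition is $\pp_\nu$. Fix different classes $K_0,K_1,K_2$ on which $M^*$ has the values $\xi_0,\xi_1,\xi_2$. One point of $K_0$ is generic, and its part is $P$. The points of $K_1$ are sent to $B^1_{\nu,P}$ and those of $K_2$ to $B^2_{\nu,P}$. Any other point $i$ is sent to $B_{\nu-1}$ if $M^*(i)=b$, and to $B_\nu$ otherwise.

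\smallskip
\textbf{Low types.} The missing member is $M_0$. Either all points of $M_0$ are generic, or all but the first one are, and the first one is sent to a prescribed element of $V$. There is one type for each choice of a partition, of different parts of it for the generic points, and, in the second case, of the prescribed element. A point outside $M_0$ is sent to $B_0$ if it lies in one of the first $\lfloor\kappa/2\rfloor$ classes, and to $B_m$ otherwise.

\smallskip
\textbf{High types.} The missing member is $M_1$. The points are placed as for the low types, with $[k]\setminus M_1$ in place of $M_0$.

\smallskip
The bundles used by a type meet the regions of at most four modes, while its partition belongs to five modes. So we can fix a mode for the type whose region avoids these bundles. Note that for a parity type this mode is different from $\nu$.

\begin{lemma}\label{place}
One can choose at most $N^3$ gadgets so that the following hold.

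(i) Select at least $N/2$ elements in each bundle in any way. Then for every type, some gadget of this type sends all non-generic points, apart from the one with a prescribed image, to selected elements.

(ii) The supports of any two gadgets have at most $7$ elements in common.
\end{lemma}

\begin{proof}
This is the usual random construction of a sparse hypergraph without large independent sets, in the spirit of Erd\H os and Hajnal \cite{EH}. The number of types is $O(p^wN)$, which is at most $N^{3/2}$ since $p$ is large. For each type take $N^{3/2}$ independent, uniformly random injections $\psi$ that respect it.

For a fixed type and selection, each injection is as in (i) with probability at least $3^{-k}$. A type involves at most four bundles. Hence (i) fails with probability at most $N^{3/2}2^{4N}\exp(-3^{-k}N^{3/2})$.

If two supports share $8$ elements, then $7$ randomly placed points of the second gadget land in the support of the first. This has probability $O(N^{-7})$, and there are at most $N^6$ pairs. Both failure probabilities tend to $0$ as $p$ grows.
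\end{proof}

Fix such gadgets, and let $\ff_0$ consist of all their sets.

\subsection{Counting the sets that can be added}

\begin{lemma}\label{count}
For any $\alpha$, every $\hh$-free family $\ff\supseteq\ff_0$ satisfies the bound in Proposition \ref{witness}.
\end{lemma}

\begin{proof}
Put $T=\big|\ff|_V\big|$. By Theorem \ref{sauer} we have $T=O(|V|^k)$. Let $U\in\ff$, so that no gadget blocks $U$. Give a bundle $B$ the value $1$ if $|U\cap B|\ge N/2$ and the value $0$ otherwise. We apply Lemma \ref{place} (i), selecting in each bundle the elements at which $U$ equals the value of the bundle.

\textbf{Case 1:} for some $\nu$, the bundles $B_{\nu-1}$ and $B_\nu$ have values $b$ and $b+1$. Let $x\in P\in\pp_\nu$. Put $\xi_0=U(x)$, and let $\xi_1,\xi_2$ be the values of $B^1_{\nu,P},B^2_{\nu,P}$. If \eqref{wrong} held, a parity gadget would block $U$. Hence $U(x)=\xi_1+\xi_2+(\kappa-3)b$. So $U$ is determined by $U\cap V$, and there are at most $T$ such sets.

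\textbf{Case 2:} $B_0,\dots,B_m$ all have value $0$. Any $w_0$ elements of $U\cap X$ lie in different parts of some partition, and then a low gadget blocks $U$. Thus $|U\cap X|\le w_0-1$. If equality holds, then $U\cap V=\emptyset$, as otherwise $U$ is blocked by a low gadget whose prescribed element lies in $U$. The number of such sets is therefore at most
\[
\binom n{w_0-1}+T\sum_{0\le i\le w_0-2}\binom ni.
\]

\textbf{Case 3:} $B_0,\dots,B_m$ all have value $1$. The high gadgets give the same bound with $w_1$ in place of $w_0$.

Adding the three bounds and using \eqref{smallV} finishes the proof.
\end{proof}

\section{Excluding the pattern}\label{free}

It remains to choose $\alpha$ so that $\ff_0$ is $\hh$-free. Define the \emph{domain} of a gadget to be $S\cup\bigcup_{i\in G}P_i$. In Subsection \ref{confine} we show that every copy lies in the domain of one gadget, and in Subsection \ref{inside} we show that no domain contains a copy. Multiplicities are treated in Subsection \ref{mult}.

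\subsection{Confining a copy to one gadget}\label{confine}

\begin{lemma}\label{rigid}
There is a map $\alpha$ such that the image of every copy of $\hh$ in $\ff_0$ lies in the domain of a single gadget.
\end{lemma}

\begin{proof}
We first find a part of $\hh$ that is too dense to be assembled from several gadgets. For $Z\subseteq[k]$, the \emph{frequency} of $A\subseteq Z$ is $f_Z(A)=|\{H\in\hh:H\cap Z=A\}|$. For a positive integer $r$ put
\[
\Psi(Z,r)=\sum_{A\subseteq Z}\min\{f_Z(A),r\}.
\]
Define $\theta$ by $(100q)^\theta=1.01$, so that $1/\theta\le750w$. Among all pairs with $|Z|\ge8$, fix $(Z,r)$ maximizing
\begin{equation}\label{ratio}
\Psi(Z,r)\,r^{-\theta}\binom{|Z|}8^{-2},
\end{equation}
and write $\Psi=\Psi(Z,r)$. Comparison with $([k],1)$ gives $\ell\ge\Psi\ge\ell r^\theta k^{-16}$. Hence $r\le k^{12000w}$ and $\Psi\ge k^{Cw-16}$. In particular,
\begin{equation}\label{neglig}
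\beta r+k^9\le0.01\Psi.
\end{equation}
Fix a family $\mathcal T\subseteq\hh$ of $\Psi$ \emph{targets}, containing $\min\{f_Z(A),r\}$ members with trace $A$ on $Z$ for each $A\subseteq Z$. For $Z'\subseteq[k]$, let
\[
\mathcal L(Z')=\{H\in\hh:f_{Z'}(H\cap Z')<100qr\}.
\]

\emph{Choosing $\alpha$.} A \emph{rule} $\rho$ assigns a set $\rho(H)\subseteq[k]$ to each $H\in\hh$ by prescribing, for every $i\in[k]$, a formula
\[
\rho(H)(i)=g_i(\alpha(H))\qquad\text{or}\qquad\rho(H)(i)=g_i(\alpha(H))+H(j_i).
\]
Here $g_i:\F_2^3\to\F_2$ is affine and $j_i\in[k]$. There are at most $(16(k+1))^k$ rules. A rule is \emph{noisy} if some $g_i$ is not constant. For any gadget and any injection $\phi:[k]\to[n]$, the map $H\mapsto\phi^{-1}(F_H)$ is given by a rule. By the definition of the base sets, this rule is noisy if some $\phi(i)$ lies outside the domain of the gadget.

We claim that some $\alpha$ has the following property.

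\begin{quote}
$(*)$ If $\rho$ is noisy and $|\mathcal L(Z')|\le1.01\Psi$, then at most $0.96\Psi$ targets are of the form $\rho(H)$ with $H\in\mathcal L(Z')$.
\end{quote}

Choose the values of $\alpha$ independently and uniformly, and fix $\rho$ and $Z'$ as in $(*)$. For $H\in\mathcal L(Z')$ and a target $J$, let $x_{H,J}$ be the probability that $\rho(H)=J$. Since $\rho$ is noisy, $x_{H,J}\le1/2$. Also $\sum_{H,J}x_{H,J}\le1.01\Psi$. Using $1-x\ge4^{-x}$ on $[0,1/2]$ and then convexity, we see that the expected number of targets that are missed is
\[
\sum_J\prod_H(1-x_{H,J})\ge\sum_J4^{-\sum_Hx_{H,J}}\ge4^{-1.01}\Psi>0.24\Psi.
\]
The number of missed targets depends on at most $1.01\Psi$ values of $\alpha$, and each of them affects it by at most $1$. McDiarmid's inequality \cite{McD} says that a function of $u$ independent variables, each affecting it by at most $1$, falls $t$ or more below its mean with probability at most $e^{-2t^2/u}$. So $(*)$ fails for our $\rho$ and $Z'$ with probability at most $e^{-\Psi/13}$. As $2^k(16(k+1))^ke^{-\Psi/13}<1$, a suitable $\alpha$ exists. We fix it.

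\smallskip
\emph{Locating a copy.} Let $\phi$ be a copy of $\hh$ in $\ff_0$. For each target $J$, choose one gadget and one of its sets $F_H$ with $\phi^{-1}(F_H)=J$. We say that this gadget \emph{serves $J$ with $H$}. One gadget serves different targets with different members.

By Claim \ref{few}, the gadgets whose support has at most $7$ elements in $\phi(Z)$ produce at most $\beta$ traces on $\phi(Z)$. Together they serve at most $\beta r\le0.01\Psi$ targets.

Number the other gadgets $1,2,\dots$. For the $j$-th one, with injection $\psi_j$, put
\[
Z_j=\psi_j^{-1}(\phi(Z)),\qquad\lambda_j=\binom{|Z_j|}8\Big/\binom{|Z|}8.
\]
Assume that $\lambda_1$ is the largest. Lemma \ref{place} (ii) gives $\sum_j\lambda_j\le1$, and the maximality of \eqref{ratio} gives
\begin{equation}\label{piece}
\Psi(Z_j,100qr)\le1.01\lambda_j^2\Psi.
\end{equation}
In the $j$-th gadget, the trace of $F_H$ on $\phi(Z)$ is determined by $H\cap Z_j$ and by the base set, for which there are at most $q$ options. Hence the members with a given trace on $Z_j$ are used for at most $qr$ targets. So this gadget serves at most $\Psi(Z_j,qr)\le1.01\lambda_j^2\Psi$ targets.

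It follows that $0.99\le1.01\sum_j\lambda_j^2\le1.01\lambda_1$, so $\lambda_1\ge0.98$. The gadgets with $j\ge2$ therefore serve at most $1.01\cdot0.02^2\,\Psi<0.001\Psi$ targets. By \eqref{piece}, at most $1.01\Psi/(100qr)$ subsets of $Z_1$ have frequency at least $100qr$. Thus the first gadget serves at most $0.0101\Psi$ targets with members outside $\mathcal L(Z_1)$.

Altogether, the first gadget serves more than $0.97\Psi$ targets with members of $\mathcal L(Z_1)$. Moreover, $|\mathcal L(Z_1)|\le1.01\Psi$ by \eqref{piece}. By $(*)$, the rule given by $\phi$ and this gadget is not noisy. So $\phi([k])$ lies in its domain.
\end{proof}

\subsection{Inside a gadget}\label{inside}

\begin{lemma}\label{none}
No copy of $\hh$ in $\ff_0$ has its image in the domain of a gadget.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is such a copy, and let $M,G,P_i,\psi$ be the data of the gadget. Define $\pi:[k]\to[k]$ by letting $\pi(i)=j$ if $\phi(i)=\psi(j)$ or $\phi(i)\in P_j$. Only generic points can have more than one preimage. The sets of our gadget satisfy
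\begin{equation}\label{own}
\phi^{-1}(F_H)=\pi^{-1}(H).
\end{equation}
By Lemma \ref{place} (ii), a set of any other gadget differs from its base set in at most $7$ elements of $\phi([k])$.

\smallskip
\emph{The map $\pi$ permutes the classes.} By Claim \ref{few} and \eqref{own}, all but at most $\beta$ members of $\hh$ have the form $\pi^{-1}(H)$ with $H\in\hh$. Choose one such $H$ for each of them. The chosen sets are different, so they too make up all but at most $\beta$ members of $\hh$. Now $\pi^{-1}(H)$ separates $i$ from $j$ exactly when $H$ separates $\pi(i)$ from $\pi(j)$. Therefore
\[
|d(i,j)-d(\pi(i),\pi(j))|\le\beta.
\]
By \eqref{gap}, the points $i,j$ are close if and only if $\pi(i),\pi(j)$ are. Consequently, if $\pi(i)$ and $\pi(j)$ are equivalent, then so are $i$ and $j$. Thus the preimage of each class lies inside a class. These $\kappa$ preimages cover all $\kappa$ classes, so they are exactly the classes.

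Let $R=\pi^k([k])$ be the set of periodic points of $\pi$. Then $R$ meets every class. The restriction $\sigma=\pi|_R$ is a permutation of $R$, and it permutes the sets $K\cap R$, where $K$ runs over the classes.

\smallskip
\emph{Another gadget must make up for $M$.} Let $\mathcal O$ consist of those $H\in\hh$ for which $H\cap R$ lies in the orbit of $M\cap R$ under $\sigma$. We have $\pi^{-1}(H)\cap R=\sigma^{-1}(H\cap R)$. So a set $F_H$ of our gadget can produce a member of $\mathcal O$ only if $H\in\mathcal O\setminus\{M\}$. There are only $|\mathcal O|-1$ such sets. Hence $\phi^{-1}(F)\in\mathcal O$ for a set $F$ of another gadget.

For $j\in R$ put $v_j=\phi(\sigma^{-1}(j))$. Then $v_j\in P_j$ if $j$ is generic, and $v_j=\psi(j)$ otherwise. The set
\[
A=\{j\in R:v_j\in F\}=\sigma\big(\phi^{-1}(F)\cap R\big)
\]
lies in the orbit of $M\cap R$. We show that this is impossible.

\textbf{Case 1:} our gadget is low or high. If it is low, then $|A|=|M_0\cap R|\le w$. Since $R$ meets every class, each of $B_0$ and $B_m$ contains at least $\lfloor\kappa/2\rfloor-w$ of the elements $v_j$. The base set of $F$ contains one of these two bundles. So $|A|\ge\lfloor\kappa/2\rfloor-w-7>w$ by Claim \ref{middle}, a contradiction. If our gadget is high, the same argument applies to $R\setminus A$, because the base set is disjoint from one of $B_0$ and $B_m$.

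In the remaining cases our gadget has a parity type, with parameters $\nu,P,b,\xi_0,\xi_1,\xi_2$. Then $A$ is the union of exactly $s$ of the sets $K\cap R$.

\textbf{Case 2:} the mode of $F$ is not $\nu$. The base set of $F$ is constant on $B_{\nu-1}\cup B_\nu$, and all classes other than $K_0,K_1,K_2$ are sent into these two bundles. So $A$ has one and the same value on at least $\kappa-3-7$ of the sets $K\cap R$. This contradicts $11\le s\le\kappa-11$.

\textbf{Case 3:} the mode of $F$ is $\nu$. The support of the gadget of $F$ avoids the region of $\nu$, so $F$ agrees with its base set at every $v_j$. Let $b'$ be the value of this base set on $B_{\nu-1}$.

The unique generic point of our gadget lies in $R$. This is clear if $\pi$ is a bijection. Otherwise, iterate $\pi$ from a point outside $R$. The first point of $R$ that we reach has two preimages, so it is generic.

It follows that the values of $A$ on $K_0\cap R$, $K_1\cap R$ and $K_2\cap R$ are the values of the base set on $P$, $B^1_{\nu,P}$ and $B^2_{\nu,P}$. These add up to $(\kappa-3)b'$. On each of the other $\kappa-3$ sets $K\cap R$, the value of $A$ is the value of $M^*$ plus $b+b'$. Summing over all classes, we obtain in $\F_2$
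\[
s=(\kappa-3)b'+(s+\xi_0+\xi_1+\xi_2)+(\kappa-3)(b+b').
\]
This says that $\xi_0+\xi_1+\xi_2=(\kappa-3)b$, contrary to \eqref{wrong}.
\end{proof}

By Lemmas \ref{rigid} and \ref{none}, the family $\ff_0$ is $\hh$-free. Together with Lemma \ref{count}, this proves Proposition \ref{witness}, and hence Theorem \ref{main} when all multiplicities are $1$.

\subsection{Multiplicities}\label{mult}

Let each $H\in\hh$ have multiplicity $a(H)$. The lower bound is unchanged. The numbers $d(i,j)$, the classes, the targets and the map $\alpha$ are defined as before, ignoring multiplicities.

Enlarge $V$ by one more bundle $B^*$. It lies in no region, and every base set has value $c$ on it. Its elements may also be prescribed in low and high types. Since $p$ is large, we can fix different elements $v(H,j)\in B^*$ for $H\in\hh$ and $1\le j\le a(H)$. The sets of a gadget are now $F_{H,j}$ for all $(H,j)\ne(M,1)$. To obtain $F_{H,j}$, take the base set of $F_H$, switch its value at $v(H,j)$, and then change it on $S$ as before. A support has at most one element in $B^*$, so the sets $F_{H,j}$ with the same $H$ are different.

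In Lemma \ref{count}, a blocked set $U\notin\ff_0$ still completes a copy. The sets of $\ff_0$ are counted separately, and there are $O(N^3)=O(|V|^k)$ of them. The bound $T=O(|V|^k)$ now follows from F\"uredi's theorem quoted in the introduction, since $\ff|_V$ is $\hh$-free. So the lemma remains true.

In Lemma \ref{rigid}, Claim \ref{few} already allows for the one extra switch. At most $k^8$ gadgets have $8$ or more elements of their support in $\phi(Z)$. Each of them has at most $k$ sets whose switched element lies in $\phi([k])$. These sets serve at most $k^9$ targets, which is accounted for in \eqref{neglig}. All other sets of these gadgets satisfy $\phi^{-1}(F_{H,j})=\phi^{-1}(F_H)$, and the proof applies to them as it stands.

In Lemma \ref{none}, equation \eqref{own} holds for every set $F_{H,j}$ of our gadget, and Claim \ref{few} covers the sets of the other gadgets. The members of $\mathcal O$ require $\sum_{H\in\mathcal O}a(H)$ different sets, while our gadget has one set fewer with $H\in\mathcal O$. So we again find a set $F$ of another gadget with $\phi^{-1}(F)\in\mathcal O$. The three cases use only the values of $F$ outside $B^*$, and they give the same contradictions. This completes the proof of Theorem \ref{main}. \qed

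\end{document}
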